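\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\Proof}{\noindent{\bf Proof: }}
\newcommand{\prob}{\mathrm{Prob}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\hf}{\hat f_n}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}

\title{Necessary and sufficient conditions for strong consistency of MLE for mixtures when the number of components grows and the scale parameters are exponentially small}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mixture of $M_n$ uniform, normal or other location-scale densities, with scale parameters at least $c_n\to0$, is fitted by maximum likelihood to $n$ observations. The true density is only required to have finite Kullback--Leibler divergence from some finite mixture, and $M_n$ must eventually reach its order (tend to infinity, if it is not a finite mixture). We show that the estimator is strongly consistent if $\min(M_n,1/c_n)=o(n)$ and $\log(1/c_n)=o(n)$. The first condition is always necessary, and the second is necessary unless the true density is a finite mixture. For finite uniform mixtures we also locate the boundary of consistency by an integral test.
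\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $x_1,\ldots,x_n$ be drawn independently from
\begin{equation}
f_0(x)=0.6\,U(x;0,1)+0.4\,U(x;0.4,0.8),
\label{eq:example}
\end{equation}
where $U(x;a,b)$ is the uniform density on $[a,b)$, and suppose that we fit a mixture of $M\ge2$ uniform densities. A component which shrinks onto one observation makes the likelihood as large as we please. One therefore imposes a lower bound $c_n$ on the scale parameters.

Tanaka and Takemura (2005) proved that the resulting maximum likelihood estimator (MLE) is strongly consistent for $c_n=c_0\exp(-n^d)$, $0<d<1$. In their theorem $M$ is fixed and $f_0$ is a mixture which needs exactly $M$ components, an assumption which they thought might be hard to relax. Under the same assumption, Tanaka and Takemura (2006) treated general location-scale families, and Tanaka (2009) treated the constraint of Hathaway (1985) on ratios of scales. See Chen (2017) for a survey. Growing numbers of normal components were studied by Geman and Hwang (1982), Genovese and Wasserman (2000) and Ghosal and van der Vaart (2001), with scales which shrink at most like a power of $n$.

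In practice the order of $f_0$ is unknown, and $f_0$ need not be a finite mixture. So we let $M=M_n$ depend on $n$ and ask which pairs $(M_n,c_n)$ give a consistent estimator. Each component can earn about $\log(1/c_n)$ in log likelihood by sitting on one observation. This suggests a condition on the product, $M_n\log(1/c_n)=o(n)$. We show that no such condition is needed. The right conditions are
$$
\min(M_n,1/c_n)=o(n)\qquad\text{and}\qquad\log(1/c_n)=o(n).
$$
For instance, one may take $M_n=\lfloor n/\log n\rfloor$ together with $c_n=\exp(-n/\log n)$.

The proof starts from the device of Pfanzagl (1988), who compared the MLE with a convex combination of itself and the true density. As Chen (2017, Section 2.3) points out, this comparison is not available when the number of components is limited. We make it available by first deleting a fixed number of components from the MLE. Only the deleted components have to be paid for, and for this reason the product $M_n\log(1/c_n)$ never appears.

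Section \ref{sec:prelim} contains the definitions and the known results which we use. The theorems are stated in Section \ref{sec:main} and discussed in Section \ref{sec:discussion}. Their proofs are in Appendix \ref{sec:proof}.

\section{Preliminaries on mixture distributions and strong consistency}
\label{sec:prelim}

Let $\phi$ be a density on $\real$. A \emph{component} with location $a$ and scale $b>0$ is the density $\phi_{a,b}(x)=b^{-1}\phi((x-a)/b)$. Uniform mixtures correspond to $\phi=\frac12 1_{[-1,1)}$.

\begin{description}
\item[Condition 1.] $\phi$ is right continuous with finite left limits, and $\phi(x)=O(|x|^{-\beta'})$ as $|x|\to\infty$ for some $\beta'>1$.
\end{description}
We fix $\beta\in(1,\beta')$ and $v$ such that $\phi(x)\le\psi(x)\equiv v(1+|x|)^{-\beta}$. Then $\phi/\psi\to0$ at infinity, and
\begin{equation}
\phi_{a,b}(x)\le\psi_{a,b}(x)=\frac{v\,b^{\beta-1}}{(b+|x-a|)^{\beta}} .
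\label{eq:envelope}
\end{equation}

A finite sum $\sum_m\alpha_m\phi_{a_m,b_m}$ with $\alpha_m\ge0$ is called a \emph{combination}, and $\sum_m\alpha_m$ is its \emph{mass}. A \emph{mixture} is a combination of mass one, and $\cG_k$ is the set of mixtures of $k$ components. Zero weights are allowed. Finite mixtures are dense among all densities for the $L_1$-norm $\|\cdot\|$, as one sees by convolving with $\phi_{0,b}$ and discretizing.

Let $x_1,x_2,\ldots$ be independent with density $f_0$. We write $P_0h=\int hf_0\,dx$ and $P_nh=n^{-1}\sum_{i=1}^nh(x_i)$, and we use the same symbols for the corresponding measures. Put
$$
\ell_n(g)=\sum_{i=1}^n\log g(x_i),\qquad K(g)=P_0\log\frac{f_0}{g},\qquad D_k=\inf_{g\in\cG_k}K(g),\qquad D_0=\infty .
$$
\begin{description}
\item[Condition 2.] $K(g)<\infty$ for at least one finite mixture $g$.
\end{description}
Every finite mixture $f_0$ satisfies Condition 2. So does every $f_0$ with $\int f_0\log^+f_0<\infty$ which has bounded support (if $\phi$ is uniform), finite variance (if $\phi$ is normal), or $P_0\log(1+|x|)<\infty$ (if $\phi$ is a $t$ density). The \emph{order} $M_0$ of $f_0$ is the least $k$ with $f_0\in\cG_k$. We set $M_0=\infty$ if $f_0$ is not equal almost everywhere to a finite mixture.

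Throughout the paper Conditions 1 and 2 are assumed, and $M_n$ and $c_n>0$ are nonrandom sequences with
$$
c_n\to0,\qquad\liminf_{n\to\infty}M_n\ge M_0 .
$$
We put $t_n=\log(1/c_n)$. Let $\cF_n$ be the set of mixtures of $M_n$ components whose scales are all at least $c_n$.

\begin{definition}
An MLE is any estimator $\hf\in\cF_n$ with $\ell_n(\hf)\ge\sup_{\cF_n}\ell_n-1$. It is strongly consistent if $\|\hf-f_0\|\to0$ with probability one.
\end{definition}
The slack is allowed because the supremum need not be attained when $\phi$ is discontinuous. Any constant would do in place of $1$.

\begin{lem}
\label{lem:compact}
Let $g_n$ be combinations of $k$ components with mass at most one. Along a subsequence the weights converge, each $(a_m,b_m)$ either converges in $\real\times(0,\infty)$ or leaves every compact subset, and $g_n$ converges almost everywhere to the combination formed by the limits of the convergent components.
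\end{lem}
\Proof
Take a subsequence along which all parameters converge in $[-\infty,\infty]$. The convergent components converge almost everywhere, since $\phi$ has only countably many discontinuities. By (\ref{eq:envelope}), each of the others tends to zero except at one point at most.
\qed

\medskip
By this lemma and Pinsker's inequality, $D_k>0$ for $k<M_0$.

If $M_n=M$ is fixed, our definition is equivalent to that of Redner (1981) and Tanaka and Takemura (2005). They require the distance from the estimated parameter to the set $T_0$ of parameters representing $f_0$ to tend to zero. Indeed, if $\|\hf-f_0\|\to0$, every limit in Lemma \ref{lem:compact} is $f_0$, so the escaping components have weights tending to zero. Setting these weights to zero and replacing the other components by their limits gives a point of $T_0$ at distance $o(1)$. Conversely, if the distance to $T_0$ tends to zero, every limit is $f_0$ and Scheff\'e's theorem applies.

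We use the inequality of Okamoto (1958), $\prob(P_n(V)-P_0(V)\ge\delta)\le e^{-2n\delta^2}$, and its extension by McDiarmid (1989): if a statistic $S$ changes by at most one when one observation is changed, then $\prob(S\le ES-n\delta)\le e^{-2n\delta^2}$. We also need the following integral test.

\begin{thm}[Feller (1943)]
\label{thm:feller}
Let $S_n$ be the partial sums of bounded i.i.d.\ random variables with mean zero and variance $\sigma^2>0$, and let $z_n$ be positive and nondecreasing. Then $\prob(S_n>\sigma\sqrt n\,z_n\ i.o.)$ is $0$ or $1$ according as
\begin{equation}
\sum_n\frac{z_n}{n}\,e^{-z_n^2/2}
\label{eq:series}
\end{equation}
converges or diverges.
\end{thm}

\section{Main results}
\label{sec:main}

Our main theorem concerns the two conditions
\begin{align}
\min(M_n,1/c_n)&=o(n),\label{eq:A}\\
\log(1/c_n)&=o(n).\label{eq:B}
\end{align}

\begin{thm}
\label{thm:main}
{\rm(a)} If (\ref{eq:A}) and (\ref{eq:B}) hold, every MLE is strongly consistent.

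{\rm(b)} If (\ref{eq:A}) fails, or if (\ref{eq:B}) fails and $f_0$ is not a finite mixture, then $\prob(\|\hf-f_0\|\to0)=0$ for every MLE.
\end{thm}

The theorem of Tanaka and Takemura (2005) is the case of (a) in which $\phi$ is uniform, $M_n=M_0<\infty$ and $c_n=c_0\exp(-n^d)$. At the other extreme, when $M_n\ge n+1$, the number of components does not restrict the likelihood, by Carath\'eodory's theorem. In that case the MLE is strongly consistent if and only if $nc_n\to\infty$.

When $f_0$ is a finite mixture there is a little more room than (\ref{eq:B}) allows, and its amount does not depend on $M_n$. Define
$$
\kappa_0=\inf\{D_k/s\mid k,s\ \text{positive integers},\ k+s\le M_0\}.
$$
Thus $\kappa_0=0$ if $M_0=\infty$, $\kappa_0=\infty$ if $M_0=1$, and otherwise $\kappa_0=\min_{1\le k<M_0}D_k/(M_0-k)>0$.

\begin{thm}
\label{thm:finite}
Let $M_0<\infty$ and assume (\ref{eq:A}). If $\limsup t_n/n<\kappa_0$, or if $M_0=1$, every MLE is strongly consistent. If $\limsup t_n/n>\kappa_0$, then $\prob(\|\hf-f_0\|\to0)=0$ for every MLE.
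\end{thm}

For uniform mixtures we can also describe what happens at the boundary $t_n\approx\kappa_0n$. Let $\phi$ be uniform and $2\le M_0<\infty$. Let $\cH_k$ be the set of minimizers of $K$ in $\cG_k$, where two minimizers are identified if they agree on $\{f_0>0\}$. This set is finite and nonempty (Lemma \ref{lem:growth}). Call a pair $(k,g)$ \emph{critical} if $1\le k<M_0$, $g\in\cH_k$ and $D_k=(M_0-k)\kappa_0$, and put
$$
\sigma^2=\max_{(k,g)\ \mathrm{critical}}\frac{\mathrm{Var}\,[\log (g(x_1)/f_0(x_1))]}{(M_0-k)^2}.
$$
We have $\sigma>0$ whenever the support of $f_0$ is an interval.

\begin{thm}
\label{thm:window}
Let $\phi$ be uniform, $2\le M_0<\infty$, $\sigma>0$, and $M_n=O(n^d)$ for some $0\le d<1/2$. Write
$$
c_n=\exp(-\kappa_0n+\sigma\sqrt n\,z_n).
$$
Then the following hold for every MLE.

{\rm(a)} $\|\hf-f_0\|\to0$ in probability if and only if $z_n\to\infty$.

{\rm(b)} If $z_n$ is positive and nondecreasing, then $\prob(\|\hf-f_0\|\to0)$ is $1$ or $0$ according as the series (\ref{eq:series}) converges or diverges.
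\end{thm}

For the density (\ref{eq:example}) the only critical pair is $k=1$, $g=U(x;0,1)$. Hence
$$
\kappa_0=0.64\log1.6+0.36\log0.6\approx0.117,\qquad\sigma=0.48\log(8/3)\approx0.471 .
$$
With $z_n=(2\log\log n+\lambda\log\log\log n)^{1/2}$ for large $n$, the MLE is consistent in probability for every $\lambda$, and it is strongly consistent exactly when $\lambda>3$.

\section{Some discussions}
\label{sec:discussion}

Theorem \ref{thm:main} does not say that spikes are harmless to the likelihood. Take $M_n=\lfloor n/\log n\rfloor$, $t_n=n/\log n$, and any $g\in\cG_k$ with $K(g)<\infty$. Give weight $1/2$ to $g$, and share the remaining weight equally among $M_n-k$ components of scale $c_n$ placed at observations. The log likelihood of this mixture exceeds $\ell_n(f_0)$ by a quantity of order $n^2/\log^2n$, although the mixture is far from $f_0$. So the method of Wald (1949), which shows that distant densities are less likely than the true one, cannot prove the theorem.

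Proposition 3.1 of Tanaka and Takemura (2005) asserts inconsistency when $e^nc_n\to0$. Its proof uses $t_n/n\to\infty$, and the proposition should be read in that sense, with $M_0\ge2$. For example, if $f_0$ is uniform on $[0,1)\cup[9,10)$, then $\kappa_0=\log5$, and $c_n=e^{-3n/2}$ gives a strongly consistent estimator.

Some cases are not settled here. Theorem \ref{thm:main} is a complete answer when $M_0=\infty$. For $2\le M_0<\infty$ the boundary case $\limsup t_n/n=\kappa_0$ is treated only under the hypotheses of Theorem \ref{thm:window}. We make no claim when Condition 2 fails. Finally, we use one family $\phi$ for all components, whereas Tanaka and Takemura (2006) allow a different family for each of their $M$ components.

\appendix
\section{Appendix : Proofs of the theorems}
\label{sec:proof}

We argue on a single sample path. We discard the null sets of the Borel--Cantelli arguments below, and those of the strong law of large numbers for the countably many fixed functions which occur. Auxiliary sequences may depend on the path, and statements about sequences also apply to subsequences. The letters $C$ and $c$ denote positive constants which may change from line to line.

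By Condition 2, $\hf$ is positive at all observations for large $n$. If $f$ is a combination of at most $M_n$ components, with scales at least $c_n$ and mass at most $1+w$, then normalizing $f$ gives
\begin{equation}
P_n\log(f/\hf)\le w+1/n .
\label{eq:mle}
\end{equation}

\subsection{Laws of large numbers}

\begin{lem}
\label{lem:basic}
$P_0\log(1+|x|)<\infty$, $P_0\log^+(1/f_0)<\infty$, and $D_k\to0$ as $k\to\infty$.
\end{lem}
\Proof
Let $K(g)<\infty$. Then $\log(f_0/g)$ is $P_0$-integrable and $g\le C\psi$. For $0<\gamma<\beta-1$, the first two claims follow from
$$
\gamma\log(1+|x|)\le\log\frac{f_0}{g}+\frac{(1+|x|)^\gamma g}{f_0},\qquad
\log^+\frac1{f_0}\le\frac{\psi}{f_0}+\log^+\frac1\psi .
$$
Take finite mixtures $g_l\to f_0$ almost everywhere and $0<\delta<1$. The functions $\log^+[f_0/((1-\delta)g_l+\delta g)]$ are dominated by $\log^+[f_0/(\delta g)]$. Hence $\limsup_lK((1-\delta)g_l+\delta g)\le-\log(1-\delta)$.
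\qed

\begin{lem}
\label{lem:intervals}
With probability one, $P_n(V_n)-P_0(V_n)\to0$ for all sequences $V_n$ of unions of $o(n)$ intervals.
\end{lem}
\Proof
Fix a rational $\delta>0$ and cut $\real$ into $\lceil\delta^2n\rceil$ intervals of equal probability. Since $\sum_n2^{\lceil\delta^2n\rceil}e^{-2n\delta^2}<\infty$, Okamoto's inequality shows that for large $n$ every union $V$ of these intervals has $P_n(V)\le P_0(V)+\delta$. Each $V_n$ lies in such a union with $P_0(V)\le P_0(V_n)+o(1)$. Thus $\limsup(P_n-P_0)(V_n)\le0$. The same applies to the complements.
\qed

\medskip
Call a sequence of combinations \emph{regular} if the masses are at most one and the minimum of the number of components and the reciprocal of the smallest scale is $o(n)$. Under (\ref{eq:A}) the sequence $\hf$ is regular.

\begin{lem}
\label{lem:lln}
If $f_n$ and $g_n$ are regular and $H$ is a bounded Lipschitz function on $[0,\infty)^2$, then $(P_n-P_0)H(f_n,g_n)\to0$.
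\end{lem}
\Proof
Let $1\le N_n=o(n)$ bound the minimum in the definition for both sequences, and put $r_n=(nN_n)^{-1/2}$. Then $r_nN_n\to0$ and $1/r_n=o(n)$. Cut $\real$ into cells of length $r_n$, and let $\osc f(x)$ be the oscillation of $f$ on the cell containing $x$. Let $\omega_1(s)$ be the integral over $x$ of the oscillation of $\phi$ on $[x-s,x+s]$. By dominated convergence, $\omega_1(s)\to0$ as $s\to0$.

Fix $R\ge2$. A component with $b\ge Rr_n$ has $\int\osc\phi_{a,b}\le\omega_1(1/R)$. A component with $b<Rr_n$ has $\osc\phi_{a,b}(x)\le2^\beta\psi_{a,b}(x)$ for $|x-a|\ge R^2r_n$. If $f_n$ has a component of the second kind and $n$ is large, then $1/b>N_n$, so $f_n$ has at most $N_n$ components. Therefore
$$
\int\min(1,\osc f_n)\,dx\le\omega_1(1/R)+2^\beta\int_{|y|\ge R}\psi(y)\,dy+2R^2r_nN_n .
$$
As $R$ is arbitrary, $\osc f_n\to0$ in measure, and likewise $\osc g_n\to0$.

Let $H_n^+$ and $H_n^-$ be the cellwise supremum and infimum of $H(f_n,g_n)$. We have shown that $P_0(H_n^+-H_n^-)\to0$. Within a fixed interval $[-A,A]$ the level sets of $H_n^\pm$ are unions of $o(n)$ intervals. Lemma \ref{lem:intervals}, integrated over the levels, gives $(P_n-P_0)(H_n^\pm1_{[-A,A]})\to0$. Now let $A\to\infty$.
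\qed

\begin{lem}
\label{lem:lower}
Assume (\ref{eq:A}). Let $g$ be a finite mixture with $K(g)<\infty$, let $\epsilon>0$, and put $L_n=P_n\log(\epsilon+g/\hf)$.

{\rm(i)} $L_n\ge\int(\hf^{1/2}-f_0^{1/2})^2dx-K(g)-o(1)$.

{\rm(ii)} If $\hf\to f$ in $P_0$-measure and $\int f\le1$, then $\liminf L_n\ge K(f)-K(g)$.
\end{lem}
\Proof
Since $g$ is bounded, Lemma \ref{lem:lln} gives, for each $\eta>0$,
\begin{equation}
L_n\ge P_0\log\Bigl(\epsilon+\frac{g}{\hf+\eta^2}\Bigr)-o(1).
\label{eq:trunc}
\end{equation}
Part (ii) follows by bounded convergence in $n$ and then monotone convergence as $\eta\downarrow0$. For (i) we use $\hf+\eta^2\le(\hf+\eta f_0)(1+\eta/f_0)$ and $\log y\le2(\sqrt y-1)$. The expectation in (\ref{eq:trunc}) is then at least
$$
-K(g)+2-2\int(\hf f_0)^{1/2}dx-2\sqrt\eta-P_0\log(1+\eta/f_0).
$$
The last term tends to zero with $\eta$ by Lemma \ref{lem:basic}.
\qed

\subsection{Exchange of components}

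We first bound what a single component can contribute to the likelihood.

\begin{lem}
\label{lem:price}
Let $g$ be a finite mixture with $K(g)<\infty$ and let $\delta>0$. There is $\epsilon\in(0,\delta)$ such that with probability one, for all large $n$ and all $a\in\real$, $b>0$,
$$
P_n\log(1+\epsilon\phi_{a,b}/g)\le\delta+\frac{1+\delta}{n}\log^+\frac1b .
$$
\end{lem}
\Proof
Fix $\eta\in(0,1)$ and put $A=e^{\eta n}$. By Lemma \ref{lem:basic}, $x_1,\ldots,x_n\in[-A,A]$ for large $n$. For $j\ge0$, consider the at most $3\cdot2^j$ grid points $(a',b')$ with $b'=2^{-j}A$ and $a'\in b'\mathbb Z\cap[-A,A]$.

For every $(a,b)$ there is a grid point with $b'\ge\min(b,A)$ and $\psi_{a,b}\le2^{\beta+1}\psi_{a',b'}$ on $[-A,A]$. If $b>A$, take $(0,A)$. Otherwise take $b\le b'<2b$, and $a'$ within $b'$ of the point of $[-A,A]$ nearest to $a$. In both cases $j\log2\le\eta n+\log^+(1/b)$.

The function $h=1+2^{\beta+1}\eta\psi_{a',b'}/f_0$ has $P_0h\le e^{C_1\eta}$, where $C_1=2^{\beta+1}\int\psi$. Markov's inequality for $\prod_ih(x_i)$ gives
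$$
\prob\bigl(nP_n\log h>(C_1+1)\eta n+(1+\eta)j\log2\bigr)\le e^{-\eta n}2^{-(1+\eta)j}.
$$
This is summable over the grid points and over $n$. So for large $n$ and all $(a,b)$,
$$
P_n\log(1+\eta\phi_{a,b}/f_0)\le(C_1+3)\eta+\frac{1+\eta}{n}\log^+\frac1b .
$$
Finally, $1+\eta^2\phi_{a,b}/g\le(1+\eta\phi_{a,b}/f_0)(1+\eta f_0/g)$, and $P_n\log(1+\eta f_0/g)$ converges to a limit which tends to zero with $\eta$. Take $\epsilon=\eta^2$ with $\eta$ small.
\qed

\medskip
The next lemma is the main step. Its right hand side does not involve $M_n$.

\begin{lem}
\label{lem:exchange}
Assume (\ref{eq:A}). Let $g\in\cG_k$, $\delta$ and $\epsilon$ be as in Lemma \ref{lem:price}, and let $s\ge0$ be an integer. Let $b_1\ge b_2\ge\cdots$ be the scales of $\hf$. Then, along those $n$ with $M_n\ge k+s$,
\begin{equation}
P_n\log\Bigl(\epsilon+\frac g{\hf}\Bigr)+\frac{st_n}{n}
\le(k+s+2)\delta+\frac{1+\delta}{n}\sum_{m=1}^{k+s}\log^+\frac1{b_m}+o(1).
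\label{eq:exchange}
\end{equation}
\end{lem}
\Proof
By Lemma \ref{lem:lln},
$$
P_n(\hf\ge B)\le P_0\min(1,\hf/B)+o(1)\le P_0(f_0>B^{1/2})+B^{-1/2}+o(1).
$$
So for a large constant $B$ and large $n$ we can choose $s$ observations at which $\hf<B$. Fix $x^*$ with $\phi(x^*)>0$. For each chosen observation take a component of scale $c_n$ which equals $\phi(x^*)/c_n$ there. Let $q$ be the average of these components, with $q=0$ if $s=0$.

Let $h$ be the sum of the first $k+s$ terms of $\hf$, and put
$$
f=g+\epsilon q+\epsilon(\hf-h).
$$
This combination has at most $M_n$ components, and its scales are at least $c_n$ for large $n$. Hence $P_n\log(f/\hf)\le2\epsilon+1/n$ by (\ref{eq:mle}). Since $f\ge g$, at every observation
$$
\Bigl(\epsilon+\frac g{\hf}\Bigr)\Bigl(1+\frac{\epsilon q}{\epsilon\hf+g}\Bigr)
=\frac{f+\epsilon h}{\hf}
\le\frac f{\hf}\prod_{m=1}^{k+s}\Bigl(1+\frac{\epsilon\phi_{a_m,b_m}}g\Bigr).
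$$
The second factor on the left is at least one everywhere, and at least $c/c_n$ at the $s$ chosen observations. Take logarithms, average, and apply Lemma \ref{lem:price}.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}(a): }
Let $g\in\cG_k$ with $k\le M_0$ and $K(g)<\infty$. We apply (\ref{eq:exchange}) with $s=0$ and use $\log^+(1/b_m)\le t_n=o(n)$. Since $\delta$ is arbitrary, Lemma \ref{lem:lower}(i) gives
$$
\limsup_{n\to\infty}\int(\hf^{1/2}-f_0^{1/2})^2dx\le K(g).
$$
If $M_0<\infty$, take $g=f_0$. Otherwise $K(g)$ can be made arbitrarily small by Lemma \ref{lem:basic}. Convergence in Hellinger distance implies convergence in $L_1$.
\qed

\subsection{The rate of the lower bound}

In this subsection we assume (\ref{eq:A}). Put $\nu=4\beta/(\beta-1)$. Call a component \emph{narrow} if its scale is less than $n^{-\nu}$, and \emph{wide} otherwise. Let $W_n$ be the number of wide components of $\hf$, and let $u_n$ be the sum of the corresponding terms.

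Let $U_n$ be the set of points within $1/n$ of the location of a narrow component. Along those $n$ for which a narrow component exists we have $1/c_n>n$, and hence $M_n=o(n)$. So $P_0(U_n)\to0$, and $P_n(U_n)\to0$ by Lemma \ref{lem:intervals}. By (\ref{eq:envelope}), each narrow component satisfies
\begin{equation}
\phi_{a,b}(x)\le vb^{\beta-1}n^\beta\le vb^{(\beta-1)/2},\qquad x\notin U_n .
\label{eq:narrow}
\end{equation}
In particular $\hf-u_n\to0$ in $P_0$-measure.

\begin{lem}
\label{lem:wide}
{\rm(i)} If $W_n=j<M_0$ along a subsequence, then along a further subsequence $\hf\to f$ in $P_0$-measure, where $\int f\le1$ and $K(f)\ge D_j>0$. In particular $\|\hf-f_0\|\not\to0$ along the subsequence.

{\rm(ii)} If $W_n\ge M_0$ along a subsequence, then $\|\hf-f_0\|\to0$ along it.
\end{lem}
\Proof
For (i), apply Lemma \ref{lem:compact} to $u_n$. For (ii), use Lemma \ref{lem:lower}(i) and (\ref{eq:exchange}) with $g=f_0$, $k=M_0$ and $s=0$. The sum in (\ref{eq:exchange}) is then $O(\log n)$.
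\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:finite}, and of Theorem \ref{thm:main}(b) under (\ref{eq:A}): }
Let $\kappa=\limsup t_n/n$.

Suppose that $M_0<\infty$ and $\kappa<\kappa_0$. Assume that $W_n=j<M_0$ infinitely often. We combine Lemma \ref{lem:wide}(i), Lemma \ref{lem:lower}(ii) and (\ref{eq:exchange}) with $g=f_0$ and $s=0$. For every $\delta$ this gives
$$
D_j\le(M_0+2)\delta+(1+\delta)(M_0-j)\kappa ,
$$
which contradicts $\kappa<\kappa_0$. So $W_n\ge M_0$ for large $n$, and Lemma \ref{lem:wide}(ii) applies.

Suppose that $M_0=1$. We must exclude that $W_n=0$ infinitely often. For such $n$, (\ref{eq:narrow}) gives $\hf\le vb_1^{(\beta-1)/2}$ outside $U_n$. For a small constant $\eta>0$ and large $n$, at least half of the observations lie outside $U_n$ and have $f_0\ge\eta$. Take $g=f_0$ and $s=0$ in (\ref{eq:exchange}). The left hand side is at least $\frac{\beta-1}4\log(1/b_1)-C$, and the right hand side is at most $C+Cn^{-1}\log(1/b_1)$. This is impossible, because $b_1\to0$.

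Finally, suppose that $\kappa>\kappa_0$, where $M_0$ may be infinite. Choose $k,s\ge1$ and $g\in\cG_k$ with $k+s\le M_0$ and $K(g)<s\kappa$. If $\|\hf-f_0\|\to0$, then $W_n\ge k+s$ for large $n$ by Lemma \ref{lem:wide}(i). Lemma \ref{lem:lower}(i) and (\ref{eq:exchange}) give $s\kappa-K(g)\le(k+s+2)\delta$ for every $\delta$, a contradiction. When $M_0=\infty$, the inequality $\kappa>\kappa_0=0$ is exactly the failure of (\ref{eq:B}).
\qed

\subsection{Necessity of (\ref{eq:A})}

Suppose that (\ref{eq:A}) fails. We restrict $n$ to a subsequence along which, for some $\gamma>0$,
$$
M_n\ge\gamma n,\qquad c_n\le1/(\gamma n).
$$
We assume that $\|\hf-f_0\|\to0$ on our sample path and derive a contradiction. The plan is to free some components at a bounded cost for each, and to spend them on chance clusters of observations.

Call a sequence of real functions $h_n$ \emph{negligible} if $P_n(h_n>\eta)\to0$ for every $\eta>0$. Note that this is a one-sided property.

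\begin{lem}
\label{lem:bounded}
$P_n(\hf>3f_0)\to0$.
\end{lem}
\Proof
Let $A_yh(x)$ be the average of $h$ over $[x-y,x+y]$. We begin with two facts. The first is that
\begin{equation}
h_n\ge0,\quad y_n\le1/n,\quad\textstyle\int h_n=o(ny_n)\quad\Longrightarrow\quad A_{y_n}h_n\ \text{is negligible}.
\label{eq:cover}
\end{equation}
To see this, take a maximal disjoint family of intervals $[x-y_n,x+y_n]$ with $A_{y_n}h_n(x)>\eta$. It has at most $\int h_n/(2\eta y_n)=o(n)$ members. The tripled intervals cover $\{A_{y_n}h_n>\eta\}$ and have total length $o(1)$, so Lemma \ref{lem:intervals} applies.

The second fact is that there is a nondecreasing function $\omega_2$ with $\omega_2(0+)=0$ such that
\begin{equation}
\phi\le2A_s\phi+\omega_2(s)\psi,\qquad\psi\le2^\beta A_s\psi\qquad(0<s\le1).
\label{eq:onesided}
\end{equation}
The inequality for $\psi$ is immediate. For $\phi$, let $\eta>0$. Outside a bounded interval we have $\phi\le\eta\psi$. By Condition 1, that interval splits into finitely many half-open pieces, on each of which the oscillation of $\phi$ is at most $\eta\inf\psi$. For small $s$, the piece containing $x$ contains $[x-s,x]$ or $[x,x+s]$. Hence $\phi(x)\le2A_s\phi(x)+\eta\psi(x)$.

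For $0<\rho<1$, define $\tau$ by $(\tau/\rho)^{\beta-1}=\rho^2$, and choose $s\in(0,1)$ with $\omega_2(s)\le\rho\tau$. Let $\rho=\rho_n\to0$ so slowly that $\|\hf-f_0\|=o(s\tau)$. Write $\hf=f^{(1)}+f^{(2)}+f^{(3)}$. Here $f^{(1)}$ collects the terms with $b\ge\tau/n$, $f^{(2)}$ collects the other terms whose location is farther than $\rho/n$ from all observations, and $f^{(3)}$ is the rest.

Put $y=s\tau/n$. Rescaling (\ref{eq:onesided}) and summing over the terms gives
$$
f^{(1)}\le2A_yf_0+2A_y|\hf-f_0|+A_{\tau/n}h_n
$$
for some $h_n\ge0$ with $\int h_n=O(\omega_2(s))=o(\tau)$. The last two terms are negligible by (\ref{eq:cover}). Also $A_yf_0-f_0$ is negligible, by Lebesgue's differentiation theorem and the strong law for the sets $\{\sup_{y\le1/j}A_yf_0>f_0+1/l\}$. So $f^{(1)}-2f_0$ is negligible.

By (\ref{eq:envelope}) and (\ref{eq:onesided}), a component of $f^{(2)}$ satisfies, at every observation,
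$$
\phi_{a,b}\le2^\beta\rho^2\psi_{a,\rho/n}\le4^\beta\rho^2A_{\rho/n}\psi_{a,\rho/n}.
$$
So $f^{(2)}$ is negligible by (\ref{eq:cover}).

For large $n$, each component of $f^{(3)}$ has at least half of its mass within $2\rho/n$ of the observations. This set has length at most $4\rho$ and $\|\hf-f_0\|\to0$, so the mass of $f^{(3)}$ tends to zero. Applying (\ref{eq:mle}) to $\hf+f^{(3)}$ gives $P_n\log(1+f^{(3)}/\hf)\to0$. Thus $f^{(3)}\le\hf/5$ at all but $o(n)$ observations.

Altogether, for each $\eta>0$ we have $\hf\le\frac54(2f_0+\eta)$ at all but $o(n)$ observations. Hence $\limsup P_n(\hf>3f_0)\le P_0(f_0<5\eta/2)$, which tends to zero with $\eta$.
\qed

\begin{lem}
\label{lem:free}
Let $J$ be a positive integer. Along a subsequence there are combinations $f_n^*$ with at most $M_n-\gamma n/(2J)+o(n)$ components, scales at least $c_n$ and mass at most $1+3/J+o(1)$, such that $P_n\log^+(\hf/f_n^*)\to0$.
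\end{lem}
\Proof
We first construct $f_n'$ with these bounds on the number of components, the scales and the mass, such that $\hf-f_n'$ is negligible. We do so by replacing a part $u$ of $\hf$ by a combination $u'$ of $o(n)$ components. Along a subsequence one of two cases occurs.

\emph{Case 1: at least half of the components have $b\ge n^{-1/2}$.} Let $u$ be the sum of these terms. We use Maurey's sampling argument (see Pisier (1981)). Draw $\lceil n^{3/4}\rceil$ of these components independently, with probabilities proportional to their weights. Let $u'$ be their average multiplied by the mass of $u$, with $u'=0$ if $u=0$. Since $\int\phi_{a,b}^2\le v/b$, the expectation of $\int(u-u')^2$ is at most $vn^{-1/4}$. Fix an outcome which satisfies this bound. Both $u$ and $u'$ are regular, so $P_n\min(1,|u-u'|)\to0$ by Lemma \ref{lem:lln}.

\emph{Case 2: at least half of the components have $b<n^{-1/2}$.} Cut $\real$ into $J$ intervals of probability $1/J$. Along a subsequence a fixed one, $V$, contains the locations of at least $M_n/(2J)$ of these components. Let $u$ be the sum of the corresponding terms. By (\ref{eq:envelope}), $u\to0$ uniformly at any fixed positive distance from $V$. Together with Lemma \ref{lem:bounded}, this shows that $u-3f_01_V$ is negligible. Take a fixed sequence of combinations of mass $3/J$ which converges to $3f_01_V$ in $L_1$. Let $u'$ run through this sequence so slowly that it has $o(n)$ components and scales at least $c_n$, and that $P_n|3f_01_V-u'|\to0$. Then $u-u'$ is negligible.

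In either case put $f_n'=\hf-u+u'$. Let $g$ be as in Condition 2. Since $P_0(g>0)=1$, there are $\lambda_n\to0$ such that the set $E_n$ of observations at which $f_n'+\lambda_ng<\hf$ has $o(n)$ elements. By Carath\'eodory's theorem, used as in Lindsay (1983), some mixture $h_n$ of at most $|E_n|+1$ components of $\hf$ agrees with $\hf$ on $E_n$. Put $\mu_n=(|E_n|+1)/n$ and
$$
f_n^*=f_n'+\lambda_ng+\mu_nh_n .
$$
Then $P_n\log^+(\hf/f_n^*)\le\mu_n\log(1/\mu_n)\to0$.
\qed

\medskip
\noindent{\bf End of the proof of Theorem \ref{thm:main}(b): }
Choose an integer $B$ such that $E=\{x\in[-B,B)\mid f_0(x)\le B\}$ has probability at least $1/2$. Cut $[-B,B)$ into $2Bn$ cells $I$ of length $1/n$. Since $P_0(I\cap E)\le B/n$, at least $n/(4B)$ cells have $P_0(I\cap E)\ge1/(8Bn)$.

Given an integer $N$, call $I$ \emph{crowded} if $I\cap E$ contains at least $N$ observations. By the Poisson limit, the expected number of crowded cells is at least $2\pi_Nn$ for some $\pi_N>0$ and all large $n$. By McDiarmid's inequality and the Borel--Cantelli lemma, there are at least $\pi_Nn$ crowded cells for large $n$.

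By right continuity, $\phi\ge\phi_*>0$ on some interval. So there is a constant $L\ge1/\gamma$ such that, for each cell, some component of scale $L/n\ge c_n$ is at least $\phi_*n/L$ on that cell. Give it the weight $w/n$, where $w=6BL/\phi_*$. The resulting term is at least $6B$ on the cell.

The constant $w$ does not depend on $N$. Choose $N$ with $N\log2>w+9/\gamma$, and then $J$ with $\gamma/(3J)\le\pi_N$. Let $f_n^*$ be given by Lemma \ref{lem:free}, and let $q_n$ be the sum of the above terms over $\lfloor\gamma n/(3J)\rfloor$ crowded cells. Then $f_n^*+q_n$ has at most $M_n$ components for large $n$. By Lemma \ref{lem:bounded}, $q_n\ge2\hf$ at all but $o(n)$ of the observations from $E$ in these cells. Therefore Lemma \ref{lem:free} and (\ref{eq:mle}) give
$$
\frac{\gamma}{3J}N\log2-o(1)\le P_n\log\frac{f_n^*+q_n}{\hf}\le\frac3J+\frac{\gamma w}{3J}+o(1).
$$
This contradicts the choice of $N$.
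\qed

\subsection{The boundary case for uniform mixtures}

We now work under the hypotheses of Theorem \ref{thm:window}. They imply (\ref{eq:A}). The first lemma is deterministic and does not use $\sigma>0$.

\begin{lem}
\label{lem:growth}
For each $k\ge1$ the set $\cH_k$ is finite and nonempty. For all sufficiently small $\epsilon>0$ there is $c>0$ with the following property. For every combination $u$ of $k$ components with mass at most one, some $g\in\cH_k$ satisfies
\begin{equation}
P_0\log g-P_0\log\max(u,\epsilon)\ge c\,P_0\min(1,(u-g)^2).
\label{eq:growth}
\end{equation}
\end{lem}
\Proof
Let $I_1,\ldots,I_r$ be the half-open intervals between consecutive jumps of $f_0$. Let $l_j$ be their lengths and $p_j=P_0(I_j)$. Call $j$ \emph{active} if $p_j>0$. Let $\cV_k\subset\real^r$ be the set of sums of $k$ vectors, each of which is a nonnegative constant on a block of consecutive indices and zero elsewhere. It is a finite union of closed convex cones. For $y\in\cV_k$, the function $g_y=\sum_jy_j1_{I_j}$ is a combination of $k$ components. Conversely, $(u(\xi_1),\ldots,u(\xi_r))\in\cV_k$ for any points $\xi_j\in I_j$. Define
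$$
\Phi(y)=\sum_j\Phi_j(y_j),\qquad\Phi_j(t)=p_j\log\max(t,\epsilon)-l_jt .
$$

The maximum $\Phi^*$ of $\Phi$ on $\cV_k$ is attained, because $\Phi\to-\infty$ at infinity. If $\epsilon$ is small, every $y\in\cV_k$ with $\Phi(y)\ge\Phi^*-1$ has all active coordinates larger than $2\epsilon$. These points lie in a compact box on which $\Phi$ is smooth, concave, and strongly concave in the active coordinates. So if such a point $y$ lies in the same cone as a maximizer $y^*$, then
\begin{equation}
\Phi^*-\Phi(y)\ge c\sum_{j\ \mathrm{active}}(y_j-y_j^*)^2 .
\label{eq:concave}
\end{equation}
In particular, the maximizers have only finitely many different active parts. Differentiating $\Phi(\lambda y^*)$ at $\lambda=1$ shows that $g_{y^*}$ has mass one. Hence $P_0\log g_{y^*}=\Phi^*+1$.

Given $u$, choose $\xi_j\in I_j$ to maximize $\Phi_j(u(\xi_j))$, and put $y=(u(\xi_j))_j$. Let $y^*$ be a maximizer nearest to $y$ in the active coordinates, and let $g=g_{y^*}$. For $\xi\in I_j$, let $y^\xi\in\cV_k$ be $y$ with its $j$-th coordinate replaced by $u(\xi)$. The left hand side of (\ref{eq:growth}) is at least
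$$
\Phi^*-\sum_i\frac1{l_i}\int_{I_i}\Phi_i(u(\xi))\,d\xi
=\Phi^*-\Phi(y)+\sum_i\frac1{l_i}\int_{I_i}\{\Phi(y)-\Phi(y^\xi)\}\,d\xi .
$$
The integrands on the right are nonnegative. So for each $j$ this is at least $l_j^{-1}\int_{I_j}\{\Phi^*-\Phi(y^\xi)\}\,d\xi$. Thus (\ref{eq:growth}) will follow from
\begin{equation}
\Phi^*-\Phi(y^\xi)\ge c\min(1,(u(\xi)-y_j^*)^2),\qquad j\ \text{active},\ \xi\in I_j .
\label{eq:pointwise}
\end{equation}

Suppose that (\ref{eq:pointwise}) holds for no $c>0$. Take a sequence of counterexamples $(u,\xi)$ with $c\to0$ and $j$ fixed. Then $\Phi(y)\ge\Phi(y^\xi)\to\Phi^*$. Along a subsequence, $y$ and $y^\xi$ converge to maximizers $y'$ and $y''$, and $y^\xi$ stays in one cone. Eventually $y^*$ has the same active part as $y'$. If $y'=y''$, we obtain a contradiction from (\ref{eq:concave}).

Otherwise $y'$ and $y''$ differ exactly in the $j$-th coordinate. Say $y_j''>y_j'$; the other case is symmetric. We may assume that each component of $u$ covers a fixed subset of the labelled points $\xi_1,\ldots,\xi_r,\xi$. The heights of the terms which cover at least one of them are bounded, and we may assume that they converge. Some term with positive limiting height covers $\xi$ but not $\xi_j$. Varying this height in either direction moves $y'$ and $y''$ within $\cV_k$, so both derivatives of $\Phi$ vanish. Their difference is $\Phi_j'(y_j'')$. By strict concavity, $\Phi_j(y_j')<\Phi_j(y_j'')$, which contradicts $\Phi(y')=\Phi(y'')$.

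This proves (\ref{eq:growth}) with $g=g_{y^*}$. Applied to $u\in\cG_k$, it shows that the densities $g_{y^*}$ minimize $K$, and that every minimizer agrees with one of them on $\{f_0>0\}$.
\qed

\medskip
We represent the members of $\cH_k$ by densities $g_{y^*}$. They are bounded away from zero on $\{f_0>0\}$ and vanish outside its convex hull. So if the support of $f_0$ is an interval, $g_{y^*}/f_0$ is constant on it only when $g_{y^*}=f_0$. This justifies the remark on $\sigma$ in Section \ref{sec:main}. We fix one small $\epsilon<1$ for all $k\le M_0$.

\begin{lem}
\label{lem:expansion}
With probability one, uniformly over $1\le k\le M_0$ and over combinations $u$ of $k$ wide components with mass at most one,
$$
\ell_n(\max(u,\epsilon))\le\max_{g\in\cH_k}\ell_n(g)+O(\log^3n).
$$
\end{lem}
\Proof
Apply Bernstein's inequality to the $O(n^2)$ intervals whose endpoints are quantiles of $P_0$ of order $i/n$, and approximate other intervals by these from inside and outside. With probability one, for large $n$ and all intervals $I$,
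$$
n|P_n(I)-P_0(I)|\le C\sqrt{nP_0(I)\log n}+C\log n .
$$
Take $g$ as in (\ref{eq:growth}). The set $\{f_0>0\}$ splits into at most $2k+r$ intervals $I$ on which $u$ and $g$ are constant. Let $d_I$ be the value of $\min(1,|u-g|)$ on $I$. Since $u\le n^\nu$ and $g\ge\epsilon$, we have $|\log(\max(u,\epsilon)/g)|\le Cd_I\log n$ on $I$. Hence
$$
\ell_n(\max(u,\epsilon))-\ell_n(g)\le\sum_I\Bigl\{-cnP_0(I)d_I^2+C\sqrt{nP_0(I)}\,d_I\log^{3/2}n+C\log^2n\Bigr\}.
$$
Maximizing each term over $\sqrt{nP_0(I)}\,d_I$ gives the result.
\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:window}: }
Fix $d'\in(d,1/2)$ and put
$$
Q_n(k)=\max_{g\in\cH_k}\ell_n(g)+(M_n-k)t_n,\qquad
Z_n=\max_{1\le k<M_0}\frac{Q_n(k)-Q_n(M_0)}{M_0-k}.
$$
Note that $\cH_{M_0}=\{f_0\}$. For $k<M_0$ and $g\in\cH_k$, let
$$
S_n^{k,g}=\frac{\ell_n(g)-\ell_n(f_0)+nD_k}{M_0-k}.
$$
This is a sum of bounded i.i.d.\ variables with mean zero. By the strong law, only critical pairs can attain the maximum in $Z_n$ for large $n$. Then
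\begin{equation}
Z_n=t_n-\kappa_0n+\max_{\mathrm{critical}}S_n^{k,g}=\max_{\mathrm{critical}}S_n^{k,g}-\sigma\sqrt n\,z_n .
\label{eq:Z}
\end{equation}
We claim that with probability one, for large $n$,
\begin{equation}
Z_n<-n^{d'}\ \Longrightarrow\ W_n\ge M_0,\qquad Z_n>n^{d'}\ \Longrightarrow\ W_n<M_0 .
\label{eq:dichotomy}
\end{equation}

The probability that two of $x_1,\ldots,x_n$ are within $2n^{-4}$ of each other is $O(n^{-2})$. So for large $n$ the narrow components cover at most $M_n-W_n$ observations, and in particular $W_n\ge1$. At the covered observations $\hf\le e^{t_n}$, and at the others $\hf=u_n$. If $W_n\le M_0$, Lemma \ref{lem:expansion} gives
$$
\ell_n(\hf)\le(M_n-W_n)t_n+\ell_n(\max(u_n,\epsilon))+M_n\log(1/\epsilon)\le Q_n(W_n)+o(n^{d'}).
$$
On the other hand, let $k\le M_0$ and $g\in\cH_k$. Place components of scale $c_n$ and weight $1/n$ at $M_n-k$ observations, and give the remaining weight to $g$. Comparing $\hf$ with this mixture gives $\ell_n(\hf)\ge Q_n(k)-O(M_n\log n)$.

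Hence $Z_n\ge-o(n^{d'})$ when $W_n<M_0$, and $Z_n\le o(n^{d'})$ when $W_n=M_0$. Along those $n$ with $W_n>M_0$, Lemma \ref{lem:lower}(i) and (\ref{eq:exchange}) with $g=f_0$ and $s=1$ give $t_n/n\to0$, so that $Z_n/n\to-\kappa_0<0$. This proves (\ref{eq:dichotomy}).

By Lemma \ref{lem:wide}, $\|\hf-f_0\|$ therefore tends to zero along those $n$ with $Z_n<-n^{d'}$. It does not tend to zero along any infinite set of $n$ with $Z_n>n^{d'}$. Let $S_n$ denote $S_n^{k,g}$ for a critical pair whose summands have variance $\sigma^2$.

(a) If $z_n\to\infty$, then $\prob(Z_n<-n^{d'})\to1$ by (\ref{eq:Z}) and Chebyshev's inequality, and consistency in probability follows. Otherwise $z_n$ is bounded above along a subsequence. Along it, $\prob(Z_n>n^{d'})$ is eventually bounded away from zero, by the central limit theorem for $S_n$. So along any further subsequence, $Z_n>n^{d'}$ occurs infinitely often with positive probability. Thus $\|\hf-f_0\|$ does not tend to zero almost surely along any further subsequence, and convergence in probability fails.

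(b) Suppose that (\ref{eq:series}) converges. Then $z_n\to\infty$. Put $z_n'=\min(z_n,\log n)$. The series also converges for the nondecreasing sequence $z_n'-1/z_n'$. By Theorem \ref{thm:feller}, for large $n$ every critical pair has $S_n^{k,g}\le\sigma\sqrt n(z_n'-1/z_n')$; this is trivial for pairs of variance zero. Hence $Z_n\le-\sigma\sqrt n/\log n$ for large $n$, and the MLE is strongly consistent.

Suppose that (\ref{eq:series}) diverges. If $z_n$ is bounded, Theorem \ref{thm:feller} applied to $z_n+1$ gives $Z_n>\sigma\sqrt n$ infinitely often. If $z_n\to\infty$, the series diverges for the eventually nondecreasing sequence $z_n+1/z_n$. So $S_n>\sigma\sqrt n(z_n+1/z_n)$ infinitely often. Since $S_n\le\sigma\sqrt n\log n$ for large $n$, all large $n$ of this kind have $z_n\le\log n$, and hence $Z_n>\sigma\sqrt n/\log n$. In both cases $\|\hf-f_0\|\not\to0$ with probability one.
\qed

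\end{document}
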